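\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\qbm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\bz{\mathbb Z}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title[Pentagonal tails with arbitrary denominators]{Positivity of pentagonal number tails\\ with arbitrary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any set of positive integers, and divide the $k$th tail of Euler's pentagonal number series by $\prod_{s\in S}(1-q^s)$. We prove that if the quotient has non-negative coefficients for $k=1$, then the same holds for every $k\ge 4$. Hence the whole family of Andrews--Merca inequalities for partitions with parts in $S$ follows from its first three members, and none of the three can be omitted. We also prove that non-negativity holds for all large $k$ exactly when $|S|\ge 3$ and $\gcd S=1$, and we find all denominators with three factors that work for every $k$. These results extend and complete theorems of Yao, Zhou and Liu.
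\end{abstract}
\maketitle

\section{Introduction}
We use the standard notation
$$(a;q)_n:=\prod_{0\le j<n}(1-aq^j)\quad\text{and}\quad \qbm{n}{k}_q:=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},$$
where $n=\infty$ is allowed in the first symbol. For power series $F$ and $H$, we write $F\succeq H$ if $F-H$ has non-negative coefficients. All sets and multisets consist of positive integers. They may be infinite, but multiplicities are finite.

By Euler's pentagonal number theorem,
\begin{equation}\label{PNT}
(q;q)_\infty=\sum_{j\ge 0}(-1)^jq^{j(3j+1)/2}(1-q^{2j+1})=1-q-q^2+q^5+q^7-\cdots.
\end{equation}
For $k\ge 1$, the $k$th \emph{tail} of this series is
\begin{align}\label{tail}
T_k(q)&:=\sum_{j\ge k}(-1)^{j-k}q^{j(3j+1)/2}(1-q^{2j+1})\nonumber\\
&\phantom{:}=q^{k(3k+1)/2}\left(1-q^{2k+1}-q^{3k+2}+q^{5k+5}+q^{6k+7}-\cdots\right).
\end{align}
The truncated pentagonal number theorem of Andrews and Merca \cite[Lemma 1.2]{AM} can be written as
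\begin{equation}\label{AMid}
\frac{T_k(q)}{(q;q)_\infty}=\sum_{m\ge k}\frac{q^{\binom k2+(k+1)m}}{(q;q)_m}\qbm{m-1}{k-1}_q,
\end{equation}
and it shows that $T_k(q)/(q;q)_\infty\succeq 0$.

\medskip

This paper asks which factors of the denominator are needed for that conclusion. For a multiset $S$, put
$$D_S(q):=\prod_{s\in S}(1-q^s),\qquad \sum_{n\ge 0}R_S(n)q^n:=\frac1{D_S(q)},$$
with $R_S(n)=0$ for $n<0$, and define
\begin{equation}\label{defG}
G_S^k(q):=\frac{T_k(q)}{D_S(q)}=q^{k(3k+1)/2}\sum_{n\ge 0}g_S^k(n)q^n.
\end{equation}
We omit braces in subscripts. If $S$ is a set, then $R_S(n)$ counts the partitions of $n$ with parts in $S$, and $G_S^k\succeq 0$ is the Andrews--Merca type inequality
$$(-1)^k\sum_{j\ge k}(-1)^j\Big(R_S(n-j(3j+1)/2)-R_S(n-j(3j+5)/2-1)\Big)\ge 0\qquad(n\ge 0).$$
We call $S$ \emph{admissible} if $G_S^k\succeq 0$ for all $k\ge 1$.

Yao \cite{Yao} proved that $\{1,2,3\}$ is admissible. Zhou \cite[Theorem 1.1]{Zhou} established the admissibility of the first five of the triples
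\begin{equation}\label{list}
(1,2,3),\ (1,2,5),\ (1,2,7),\ (1,3,4),\ (1,3,5),\ (1,3,8),\ (1,4,5),\ (1,4,7),
\end{equation}
and Liu \cite[Corollary 2.3]{Liu} proved that all eight are admissible. Both authors also reduced the question, for any given triple of distinct pairwise coprime integers, to a finite computation. Liu and Liao \cite{LL} treated denominators with four or five pairwise coprime exponents. Ding, Sun and Zhou \cite{DSZ} obtained a two-variable theorem for tails of Jacobi's triple product, whose pentagonal case concerns $S=\{1,2,4,5\}$. Admissible triples have been used to settle a number of conjectures of Merca and his coauthors; see \cite{Liu,SS,Yao,Zhou}.

\medskip

Our first result applies to all sets at once, with no assumption on size or coprimality.

\begin{theorem}\label{mth1}
Let $S$ be a finite or infinite set, and suppose that $g_S^1(n)\ge 0$ for $0\le n\le 11$. Then $G_S^k\succeq 0$ for all $k\ge 4$. In particular, a set $S$ is admissible if and only if
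$$G_S^1\succeq 0,\qquad G_S^2\succeq 0\qquad\text{and}\qquad G_S^3\succeq 0.$$
\end{theorem}

\begin{remark}
One might hope that the case $k=1$ alone implies all the others. This is false, and Theorem \ref{mth1} is best possible: for each $i\in\{1,2,3\}$ there is a set for which $G_S^k\succeq 0$ fails for $k=i$ and for no other $k$ (Theorem \ref{sharp}). Moreover, no fixed finite list of coefficients decides admissibility (Proposition \ref{nofinite}).
\end{remark}

The next result removes the hypothesis of pairwise coprimality from the known theorems for large $k$ and replaces it by the exact condition.

\begin{theorem}\label{mth2}
For a multiset $S$, the following are equivalent.
\begin{enumerate}
\item $G_S^k\succeq 0$ for some $k\ge 1$.
\item $G_S^k\succeq 0$ for all sufficiently large $k$.
\item $|S|\ge 3$ and $\gcd S=1$.
\end{enumerate}
\end{theorem}

Thus at least three factors are always needed. For exactly three factors we have a complete list.

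\begin{theorem}\label{mth3}
Let $1\le \alpha\le\beta\le\gamma$ be integers. The following are equivalent.
\begin{enumerate}
\item The triple $(\alpha,\beta,\gamma)$ is admissible.
\item $G^1_{\alpha,\beta,\gamma}\succeq 0$.
\item The triple appears in \eqref{list}, or $\alpha=\beta=1$ and $\gamma\le 8$.
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem \ref{mth3} we quote the admissibility of the triples \eqref{list} from \cite{Liu}. The new parts are the completeness of the list and the triple $(1,1,6)$. The proofs of Theorems \ref{mth1} and \ref{mth2} do not use the computations in \cite{Liu,Yao,Zhou}.
\end{remark}

Following Zhou \cite{Zhou} and Liu \cite{Liu}, we start from the classical formula for $R_{\alpha,\beta,\gamma}(n)$ (cf.\ P\'olya and Szeg\H{o} \cite[Part One, Problem 27.1]{PS}). We need it in the following form.

\begin{proposition}\label{prom}
Let $\gcd(\alpha,\beta,\gamma)=1$, and put $\Delta=\alpha\beta\gamma$ and $\sigma=(\alpha+\beta+\gamma)/2$. There are real functions $\lambda,\rho$ on $\bz$, of period $\Delta$, such that
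$$\Delta R_{\alpha,\beta,\gamma}(n)=\tfrac12(n+\sigma)^2+(n+\sigma)\lambda(n)+\rho(n)\qquad\text{for all integers } n>-2\sigma.$$
If $\alpha,\beta,\gamma$ are pairwise coprime, then $\lambda=0$.
\end{proposition}

\begin{proof}
For $n\ge 0$ use partial fractions. The pole $q=1$ contributes $(n^2+2\sigma n)/(2\Delta)$ plus a constant. The other poles are $\Delta$th roots of unity. They are at most double, and they are simple in the pairwise coprime case. Now write $D_{\alpha,\beta,\gamma}=\sum_{i\le 2\sigma}d_iq^i$. Both sides of the formula satisfy the recurrence $\sum_id_iu(n-i)=0$ for all $n\ge 1$. Running it backwards extends the formula to $n>-2\sigma$.
\end{proof}

We add two tools to this formula. The first is a decomposition of $T_k$ into blocks of six terms. It persists on residue classes, and in most cases each block is already non-negative after division by three factors. The second is the cancellation in \eqref{PNT} at roots of unity, which bounds the total contribution of $\rho$ independently of $n$ and $k$. Both are developed in Section \ref{sec3}.

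\section{Sharpness and the classification of triples}\label{sec2}

Here we show that Theorem \ref{mth1} cannot be improved, and we prove Theorem \ref{mth3}. We use the results of Section \ref{sec3}, which depend on this section only through the next two lemmas and equation \eqref{e35}.

\begin{lemma}\label{dom}
Let $S_1,\ldots,S_r$ be disjoint submultisets of $S$, and let $t_1,\ldots,t_r$ be positive integers with $R_{S_i}(t_i)>0$. If $G^k_{t_1,\ldots,t_r}\succeq 0$, then $G_S^k\succeq 0$. Moreover, the property $G_S^k\succeq0$ is preserved when elements are added to $S$ or an element is replaced by one of its divisors.
\end{lemma}

\begin{proof}
Adjoining a fixed partition of $t_i$ shows that $R_{S_i}(n)\ge R_{S_i}(n-t_i)$, that is, $(1-q^{t_i})/D_{S_i}\succeq 0$. So each of the stated operations multiplies the series by one with non-negative coefficients.
\end{proof}

\begin{lemma}\label{low}
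Let $S$ be a multiset with $1\in S$ and $g_S^1(n)\ge 0$ for $n\le 8$. Then $|S|\ge 3$, and the three smallest elements $1\le\beta\le\gamma$ of $S$ satisfy $\beta\le 5$ and $\gamma\le 8$. If $\beta$ is even, then $\gamma\le 7$.
\end{lemma}

\begin{proof}
For $n\le 9$ we have $g_S^1(n)=R_S(n)-R_S(n-3)-R_S(n-5)$. This gives
$$g^1_{1}(5)=g^1_{1,2}(7)=g^1_{1,4}(7)=g^1_{1,1}(8)=g^1_{1,3}(8)=g^1_{1,5}(8)=-1.$$
The lemma follows, because $g_S^1(n)$ depends only on the elements of $S$ that are at most $n$.
\end{proof}

When $1\notin S$ we use instead the expansion
\begin{equation}\label{e35}
\sum_{n\ge0}g^1_{3,5}(n)q^n=1-q^8+q^{10}-q^{11}+O(q^{12}).
\end{equation}

\subsection{Positivity and the first three tails}
By \eqref{PNT}, $T_1=1-q-(q;q)_\infty$. Hence for every set $S$ containing $1$,
\begin{equation}\label{G1}
G_S^1(q)=\frac1{D_{S\setminus\{1\}}(q)}-\prod_{s\notin S}(1-q^s).
\end{equation}

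\begin{theorem}\label{sharp}
Let
$$X_1=\{1,2,4\},\qquad X_2=\{1,3,6,9\}\cup\{s: s\ge 18\},\qquad X_3=\{3,5,6\}\cup\{s: s\ge 8\}.$$
For $i\in\{1,2,3\}$ and $k\ge 1$, we have $G^k_{X_i}\succeq 0$ if and only if $k\ne i$.
\end{theorem}

\begin{proof}
From \eqref{tail},
$$g^1_{X_1}(9)=9-6-4=-1,\qquad g^2_{X_2}(17)=16-11-7+1=-1,\qquad g^3_{X_3}(7)=-1.$$
Proposition \ref{noncop} below covers $X_1$ for $k\ge 2$ and $X_2$ for $k\ge 3$. In view of Theorem \ref{mth1}, three cases remain.

\medskip

\emph{The set $X_2$ with $k=1$.} The product in \eqref{G1} is a polynomial of degree $134$, so $g^1_{X_2}(n)\ge 0$ for $n>132$. The values $f(n):=g^1_{1,3,6,9}(n)$ for $n\le 132$ are listed in the Appendix. In this range $f(n)\ge 0$ if $n\le 34$ or $n\equiv 1\pmod 3$. Also $f(n)\ge -7$ if $n\equiv 0\pmod 3$, $f(n)\ge -4$ if $n\equiv 2\pmod 3$, and $f(n)\ge 11$ if $n\equiv 1\pmod 3$ and $n\ge 25$. For $n=16,19,22$, the triple $(f(n),f(n+19),f(n+20))$ equals
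$$(4,-1,-1),\qquad (7,-1,-2),\qquad (9,-2,-3),$$
respectively. Thus each negative value occurs at $n+19$ or $n+20$ for some $n\equiv 1\pmod 3$, and $f(n)$ is large enough to absorb both. Modulo $q^{133}$, the series $\sum_nf(n)q^n$ is therefore a sum of terms $q^n$, $q^n(1-q^{19})$ and $q^n(1-q^{20})$. Dividing by $(q^{18};q)_\infty$ gives $g^1_{X_2}(n)\ge 0$ for $n\le 132$.

\medskip

\emph{The set $X_3$ with $k=1$.} Let $U_m$ be the $m$th summand in \eqref{AMid} multiplied by $D_{1,2,4,7}$. Then $G^k_{X_3}=\sum_{m\ge k}U_m$, and $U_m\succeq 0$ for $m\ge 7$. For $k=1$ we find
\begin{align*}
U_1+U_2+U_3+U_4&=q^2+\frac{q^8+q^{12}+q^{17}-q^{10}-q^{15}-q^{16}}{1-q^3},\\
U_5+U_6+U_7&=\frac{q^{10}-q^{17}}{D_{3,5}}+\frac{q^{12}}{D_{3,5,6}}+\frac{q^{14}}{D_{3,6}}
\succeq\frac{q^{10}+q^{12}(1-q^5)}{D_{3,5}}\succeq\frac{q^{10}+q^{15}}{1-q^3},
\end{align*}
and $U_8\succeq q^{16}/(1-q^3)$. Adding these gives $G^1_{X_3}\succeq 0$.

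\medskip

\emph{The set $X_3$ with $k=2$.} Now
\begin{align*}
U_2+U_3&=q^7-q^{14}-q^{15}+\frac{q^{10}+q^{22}-q^{17}-q^{18}}{1-q^3},& U_4&=q^{13}+q^{14}+\cdots+q^{19},\\
U_5&=\frac{q^{16}+q^{17}+q^{18}+q^{19}+q^{21}}{1-q^3}+\frac{q^{22}}{1-q^5},& U_6&=\frac{q^{19}+q^{20}+\cdots+q^{25}}{D_{3,6}}.
\end{align*}
All negative terms cancel in the sum, so $G^2_{X_3}\succeq 0$.
\end{proof}

\begin{proposition}\label{nofinite}
The set $Y=\{1\}\cup\{2,4,6,\ldots\}$ is admissible, but none of its finite subsets is. Consequently, for every $N$ there is a non-admissible set $S$ with $g_S^k(n)\ge 0$ for all $k\ge 1$ and all $n\le N$.
\end{proposition}

\begin{proof}
Since $Y\supset X_1$, we have $G_Y^k\succeq 0$ for $k\ge 2$. By \eqref{G1},
$$G_Y^1=\frac1{(q^2;q^2)_\infty}-(q^3;q^2)_\infty.$$
The coefficients of odd powers are clearly non-negative. For even $n$, the map
$$(\nu_1,\nu_2,\ldots,\nu_{2l-1},\nu_{2l})\mapsto(\nu_1-1,\nu_2+1,\ldots,\nu_{2l-1}-1,\nu_{2l}+1)$$
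injects the partitions of $n$ into distinct odd parts $\nu_1>\cdots>\nu_{2l}\ge 3$ into the partitions of $n$ into even parts. Hence $G_Y^1\succeq 0$.

Let $S\subset Y$ be finite. By Lemma \ref{dom} we may assume that $1\in S$. By \eqref{G1}, the odd part of $G_S^1$ is $(E(-q)-E(q))/2$, where $E=(q;q)_\infty/D_S$. It tends to $0$ as $q\to1^-$, because $(q;q)_\infty$ decays exponentially as $q\to\pm1$ along the real axis. Its coefficient of $q^3$ is $1$, so it must also have a negative coefficient. For the last assertion take $S=Y\cap[1,N]$.
\end{proof}

\subsection{Positivity and denominators with three factors}

\begin{proof}[Proof of Theorem \ref{mth3}]
Clearly (1) implies (2). Assume (2), and let $S$ be the multiset $\{\alpha,\beta,\gamma\}$. Suppose that $1\notin S$. Then $g^1_S(3)\ge0$ forces $3\in S$, and $g^1_S(5)\ge 0$ forces $5\in S$ or $S=\{2,3,3\}$. But $g^1_{2,3,3}(11)=-2$. If $S=\{3,5,s\}$, then \eqref{e35} and $g_S^1(8)\ge0$ give $s\in\{2,4,8\}$, and then $g_S^1(11)=-1$. Hence $\alpha=1$.

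By Lemma \ref{low}, only twelve triples outside (3) remain to be excluded. For each of them $g^1_{1,\beta,\gamma}(n)=-1$ at the following index:
$$
\begin{array}{c|cccccccccccc}
\beta&2&2&2&3&3&3&4&4&5&5&5&5\\
\gamma&2&4&6&3&6&7&4&6&5&6&7&8\\ \hline
n&9&9&9&11&11&12&7&9&8&9&126&37
\end{array}
$$
The longest of these evaluations is
\begin{align*}
g^1_{1,5,7}(126)={}&251-239-232+214+204-181-168+141+127\\
&-100-86+59+47-26-17+4+1=-1.
\end{align*}
Thus (2) implies (3).

The triples \eqref{list} are admissible by \cite[Corollary 2.3]{Liu}. By Lemma \ref{dom}, so is $(1,1,\gamma)$ for $\gamma\le 8$, $\gamma\ne 6$. For $(1,1,6)$, Table \ref{t1} gives $\Theta=15/2$. Hence Corollary \ref{cor} applies to every block $N_{k,j}$ in \eqref{dec} except $N_{1,2}$. For this block,
$$\frac{N_{1,2}}{(1-q)^2}=1+2q+3q^2+3q^3+3q^4+2q^5+q^6-q^8-2q^9-2q^{10}-2q^{11}-2q^{12}-q^{13}.$$
In each residue class modulo $6$ the partial sums of these coefficients are non-negative. So $N_{1,2}/D_{1,1,6}\succeq 0$ as well, and (3) implies (1).
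\end{proof}

\section{Proof of Theorems \ref{mth1} and \ref{mth2}}\label{sec3}

We first prove a positivity criterion for certain polynomials with six terms, and write each tail as a sum of such polynomials. The two theorems are then deduced in Subsection \ref{sec32}.

\subsection{The fundamental result}
For integers $1\le A\le B$ and $0\le A'\le B'$, we define the \emph{block}
\begin{align}\label{block}
N(A,B,A',B')&:=(1-q^A)(1-q^B)-q^{A+B}(1-q^{A'})(1-q^{B'})\nonumber\\
&\phantom{:}=1-q^A-q^B+q^{A+B+A'}+q^{A+B+B'}-q^{A+B+A'+B'}.
\end{align}
For a series $F=\sum_e\varepsilon_eq^e$ and real $x$, put
$$M_F(x):=\frac12\sum_{e<x}\varepsilon_e(x-e)^2.$$
Let $V_{A,B}(x)$ be the area of the part of the rectangle $[0,A]\times[0,B]$ on which the sum of the two coordinates is at most $x$. Inclusion and exclusion gives, for the block \eqref{block},
\begin{equation}\label{MN}
M_N(x)=V_{A,B}(x)-V_{A',B'}(x-A-B).
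\end{equation}
Thus $M_N$ increases from $0$ to $AB$ on $[0,A+B]$, with $M_N(A)=A^2/2$ and $M_N(B)=AB-A^2/2$. For $x\ge A+B$ we have $M_N(x)\ge AB-A'B'$.

For pairwise coprime $\alpha,\beta,\gamma$, let $[\rho_-,\rho_+]$ be the smallest interval that contains $0$ and all values of the function $\rho$ in Proposition \ref{prom}. We set
$$\Theta:=3(\rho_+-\rho_-)-\Delta.$$

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma$ be pairwise coprime, and let $N$ be the block \eqref{block}. If
$$\min\left\{\tfrac32A^2,\ \tfrac32\left(AB-\tfrac12A^2\right),\ AB-A'B'\right\}>\Theta,$$
then $N/D_{\alpha,\beta,\gamma}\succeq 0$.
\end{theorem}

\begin{proof}
Let $c$ be the coefficient of $q^n$ in $N/D_{\alpha,\beta,\gamma}$. Put $x=n+\sigma$ and $\omega=\rho_+-\rho_-=(\Theta+\Delta)/3$. A term $\varepsilon_eq^e$ of $N$ with $e\ge x$ contributes nothing to $c$. If $e<x$, then $n-e>-\sigma$, so Proposition \ref{prom} applies. Therefore
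$$\Delta c=M_N(x)+\sum_{e<x}\varepsilon_e\rho(n-e).$$
If $x\le A$, then $c=R_{\alpha,\beta,\gamma}(n)\ge 0$. In the ranges $A<x\le B$, $B<x\le A+B$ and $x>A+B$, the sum has at most one, two and three terms of each sign, respectively. Since $\rho_-\le0\le\rho_+$, it follows from \eqref{MN} that $\Delta c$ is at least
$$\tfrac12A^2-\omega,\qquad AB-\tfrac12A^2-2\omega,\qquad AB-A'B'-3\omega,$$
respectively. By hypothesis each of these exceeds $-\Delta$. As $c$ is an integer, $c\ge 0$.
\end{proof}

Write $a_j=j(3j-1)/2$ and $b_j=j(3j+1)/2$, so that
$$T_k=q^{b_k}+\sum_{j>k}(-1)^{j-k}(q^{a_j}+q^{b_j}).$$
Fix $d\in\{1,2,3\}$ and $0\le r<d$. Let $\phi(e)$ be the number of integers in $[0,e)$ that are congruent to $r$ modulo $d$, and let $T_k^\phi$ be obtained from $T_k$ by replacing each $q^e$ with $q^{\phi(e)}$. Define integers $h_j$ and $w_j$ by
$$h_0=0,\qquad h_j+h_{j+1}=\phi(a_{j+1})-\phi(b_j),\qquad w_j=\phi(b_j)-\phi(a_j).$$
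The next lemma splits $T_k^\phi$ into blocks. A related splitting of Jacobi's tails, into a strip and squares of alternating signs, is used by Ding, Sun and Zhou \cite[Lemma 2.1]{DSZ}.

\begin{lemma}\label{lemdec}
Both $h_j$ and $w_j$ lie in $\{\lfloor j/d\rfloor,\lceil j/d\rceil\}$. For $j>k\ge d$, put
$$A_j=h_j+h_k,\quad B_j=A_j+w_j,\quad A_j'=h_{j+1}-h_k,\quad B_j'=A_j'+w_{j+1},\quad s_j=\phi(a_j)-A_j.$$
Then $0\le A_j'<A_j$ and $B_j'\le B_j$, and
$$T_k^\phi=\sum_{j=k+1,\,k+3,\ldots}q^{s_j}N(A_j,B_j,A_j',B_j').$$
\end{lemma}

\begin{proof}
The claim for $w_j$ holds because $b_j-a_j=j$. For $d=1$ we have $h_j=j$, because $a_{j+1}-b_j=2j+1$. For $d=2,3$, the values $h_1,\ldots,h_{2d}$ are
$$
\begin{array}{ll}
1,1,1,2\quad(d=2,\ r=0),&\qquad 0,1,2,2\quad(d=2,\ r=1),\\
1,0,1,2,1,2\quad(d=3,\ r=0),&\qquad 0,1,1,1,2,2\quad(d=3,\ r=1,2).
\end{array}
$$
Replacing $j$ by $j+2d$ preserves $b_j$ modulo $d$ and lengthens $[b_j,a_{j+1})$ by $4d$, so it increases $h_j+h_{j+1}$ by $4$. As $h_{2d}=2$, induction gives $h_{j+2d}=h_j+2$. The claim for $h_j$ follows.

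In particular $h_k\ge1$, $h_{j+1}-h_j\le 1$ and $w_{j+1}-w_j\le 1$. Hence $A_j-A_j'\ge 2h_k-1\ge 1$ and $B_j-B_j'\ge 0$. Also $A_j'\ge\lfloor (k+2)/d\rfloor-\lceil k/d\rceil\ge 0$, since $d\le 3$. Finally, the definitions give $s_{k+1}=\phi(b_k)$ and
$$q^{s_j}N(A_j,B_j,A_j',B_j')=q^{s_j}-q^{\phi(a_j)}-q^{\phi(b_j)}+q^{\phi(a_{j+1})}+q^{\phi(b_{j+1})}-q^{s_{j+2}}.$$
The first and last terms telescope when we sum over $j$.
\end{proof}

For $d=1$ the lemma reads
\begin{equation}\label{dec}
q^{-b_k}T_k=\sum_{i\ge 0}q^{x_i}N_{k,\,k+2i+1},\qquad x_i:=3i(2k+2i+1),
\end{equation}
where $N_{k,j}:=N(j+k,\,2j+k,\,j-k+1,\,2j-k+2)$. Since $j>k$, the parameters of $N_{k,j}$ satisfy
\begin{equation}\label{mass}
0<AB-A'B'=(3k-2)(2j+1)<6jk\le\tfrac32A^2\le\tfrac32\left(AB-\tfrac12A^2\right).
\end{equation}
Theorem \ref{main} now gives the following criterion.

\begin{corollary}\label{cor}
Let $\alpha,\beta,\gamma$ be pairwise coprime and $j>k\ge1$. If $(3k-2)(2j+1)>\Theta$, then $N_{k,j}/D_{\alpha,\beta,\gamma}\succeq 0$. In particular, $G^k_{\alpha,\beta,\gamma}\succeq 0$ whenever $(3k-2)(2k+3)>\Theta$.
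\end{corollary}

When single blocks fail to be non-negative, we estimate the whole tail. Write $q^{-b_k}T_k=\sum_e\varepsilon_eq^e$, and let $M_k$ be the function $M_F$ for this series.

\begin{lemma}\label{lemM}
Let $i\ge 0$, $j=k+2i+1$ and $t\ge 0$. For $x\ge x_i+t$,
\begin{equation}\label{Mlow}
M_k(x)\ge\min\left\{\left(k-\tfrac23\right)x_i+V_{j+k,\,2j+k}(t),\ \left(k-\tfrac23\right)x_{i+1}\right\}.
\end{equation}
Moreover, $M_k(x)\ge (3k-2)x/9$ for all $x\ge 2k+1$.
\end{lemma}

\begin{proof}
By \eqref{MN} and \eqref{mass}, each block in \eqref{dec} makes a non-negative contribution to $M_k(x)$. The $i$th block has degree $6j+3=x_{i+1}-x_i$. For $x\ge x_{i+1}$ it contributes exactly
$$(3k-2)(2j+1)=\left(k-\tfrac23\right)(x_{i+1}-x_i).$$
For $x\ge x_i+t$ it contributes at least the smaller of this number and $V_{j+k,2j+k}(t)$. This proves \eqref{Mlow}.

If $2k+1\le x\le x_1$, take $i=0$ and $t=2k+1$; by \eqref{mass} we get $M_k(x)\ge (k-\frac23)x_1/3$. If $x_i\le x\le x_{i+1}$ with $i\ge 1$, take $t=0$ and use $x_{i+1}\le 3x_i$.
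\end{proof}

Let $\Pi_i$ be the sum of the first $i$ terms of $1-q-q^2+q^5+q^7-\cdots$. The periodic cancellation of these terms at roots of unity was already considered by Euler \cite{Euler}. We include a proof of the form we need.

\begin{lemma}\label{lemE}
For $s\ge 1$ and $i\ge 0$, we have $\Pi_{i+2s}\equiv(-1)^sq^{b_s}\Pi_i\pmod{q^s-1}$.
\end{lemma}

\begin{proof}
We have $\Pi_{2s}=\sum_{-s\le j<s}(-1)^jq^{j(3j+1)/2}$. Write $2s=2^uv$ with $v$ odd. Define an involution $j\mapsto j'$ of $\bz/2s\bz$ by
$$j'\equiv j\pmod v,\qquad 3(j+j')+1\equiv 0\pmod{2^u}.$$
It changes the parity of $j$. It preserves $j(3j+1)$ modulo $2s$, because
$$j'(3j'+1)-j(3j+1)=(j'-j)(3(j+j')+1).$$
Hence $\Pi_{2s}\equiv 0$. The lemma follows, since $a_{j+s}\equiv a_j+b_s$ and $b_{j+s}\equiv b_j+b_s$ modulo $s$.
\end{proof}

Let polynomials act on functions $\psi$ on $\bz$ by $(q^e\psi)(n)=\psi(n-e)$. If $\psi$ has period $s$, then Lemma \ref{lemE} shows that
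$$\|\psi\|:=\sup_{i,n}|(\Pi_i\psi)(n)|=\max_{i<2s}\max_{0\le n<s}|(\Pi_i\psi)(n)|$$
is finite. Each partial sum of $T_k$ has the form $\pm(\Pi_i-\Pi_{2k})$. Consequently
$$\Big|\sum_{e<t}\varepsilon_e\psi(n-e)\Big|\le 2\|\psi\|\qquad\text{for all } k,\ n \text{ and } t.$$
Now let $\gcd(\alpha,\beta,\gamma)=1$, $n\ge0$ and $x=n+\sigma$. As in the proof of Theorem \ref{main}, Proposition \ref{prom} gives
\begin{align}\label{whole}
\Delta\, g^k_{\alpha,\beta,\gamma}(n)&=M_k(x)+\int_0^x\sum_{e<t}\varepsilon_e\lambda(n-e)\,dt+\sum_{e<x}\varepsilon_e\rho(n-e)\nonumber\\
&\ge M_k(x)-2\|\lambda\|x-2\|\rho\|.
\end{align}

\subsection{Applications of the fundamental result}\label{sec32}
Table \ref{t1} lists the constants we need. Each column is obtained by evaluating $\rho(n)=\Delta R_{\alpha,\beta,\gamma}(n)-(n+\sigma)^2/2$ for $0\le n<\Delta$.

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{3pt}
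\begin{tabular}{c|cccccccccc}
\hline
 &(1,1,2)&(1,1,6)&(1,2,3)&(1,3,7)&(1,3,8)&(1,4,7)&(1,5,6)&(1,5,7)&(1,5,8)&(3,5,8)\\
\hline
$\rho_-$&$-1/2$&$-9/2$&$-2$&$-105/8$&$-25/2$&$-16$&$-45/2$&$-161/8$&$-41/2$&$-120$\\
$\rho_+$&$0$&$0$&$3/2$&$47/8$&$15/2$&$14$&$18$&$111/8$&$31/2$&$112$\\
$\Theta$&$-1/2$&$15/2$&$9/2$&$36$&$36$&$62$&$183/2$&$67$&$68$&$576$\\
\hline
\end{tabular}
\medskip
\caption{The constants $\rho_\pm$ and $\Theta$ for ten triples}\label{t1}
\end{table}

We first treat three triples that are not pairwise coprime.

\begin{proposition}\label{noncop}
We have $G^k_{1,2,4}\succeq 0$ for $k\ge 2$. We have $G^k_{1,3,6}\succeq 0$ and $G^k_{1,4,6}\succeq 0$ for $k\ge 3$.
\end{proposition}

\begin{proof}
Write the triple as $(1,d\beta,d\gamma)$, where $(d,\beta,\gamma)$ is $(2,1,2)$, $(3,1,2)$ or $(2,2,3)$, and fix $0\le r<d$. Keep only the terms $q^{dn+r}$ of a series, and replace each of them by $q^n$. This operation sends $q^e/(1-q)$ to $q^{\phi(e)}/(1-q)$. Hence it sends $G^k_{1,d\beta,d\gamma}$ to $T_k^\phi/D_{1,\beta,\gamma}$.

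It is therefore enough to check the hypothesis of Theorem \ref{main}, with the triple $(1,\beta,\gamma)$, for the blocks of Lemma \ref{lemdec}. These blocks satisfy $A_jB_j-A_j'B_j'\ge B_j$, so the minimum in that hypothesis is at least $\min\{3A_j^2/4,B_j\}>0$. This suffices for $(1,1,2)$, where $\Theta<0$. For $(1,2,3)$ we have $d=2$, $k\ge 3$ and $j\ge 4$. Then $A_j\ge 3$ and $B_j\ge 5$, while $\Theta=9/2$.
\end{proof}

The next proposition handles the sets that do not contain $1$.

\begin{proposition}\label{p358}
We have $G^k_{3,5,8}\succeq 0$ for $k\ge 5$. We have $G^k_{3,4,5}\succeq 0$ and $G^k_{3,5,8,11}\succeq 0$ for $k\ge 4$.
\end{proposition}

\begin{proof}
For $k\ge 10$ we have $(3k-2)(2k+3)\ge 644>576$, so $G^k_{3,5,8}\succeq 0$ by Corollary \ref{cor}. For $4\le k\le 9$ we use \eqref{whole}, with $\Delta=120$, $\sigma=8$ and $\lambda=0$. Here
$$\rho=-\tfrac{49}{12}+\tfrac{40}3v_3+24v_5+\tfrac{15}4v_8,$$
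where $v_s$ has period $s$ and takes the following values at $0,1,\ldots,s-1$:
$$v_3=(1,-2,1),\qquad v_5=(0,1,-2,1,0),\qquad v_8=(21,-9,-3,7,-11,7,-3,-9).$$
By the recurrence in the proof of Proposition \ref{prom}, this formula only has to be checked for $-15\le n\le 0$. For $i=1,\ldots,2s-1$, the numbers $\max_n|(\Pi_iv_s)(n)|$ are
\begin{align*}
s=3:&\quad 2,3,4,3,2;\\
s=5:&\quad 2,3,3,5,5,5,3,3,2;\\
s=8:&\quad 21,30,33,40,35,42,51,48,51,42,35,40,33,30,21.
\end{align*}
Hence
$$\|\rho\|\le\tfrac{49}{12}+\tfrac{40}3\cdot4+24\cdot 5+\tfrac{15}4\cdot 51<369.$$
By \eqref{whole} and integrality, $g^k_{3,5,8}(n)\ge 0$ whenever $M_k(n+8)\ge 618$. This holds for all $n\ge n_k$, by \eqref{Mlow} with the following data, in which $t=n_k+8-x_i$:
$$
\begin{array}{c|cccccc}
k&4&5&6&7&8&9\\ \hline
n_k&150&110&110&70&70&70\\
i&3&2&2&1&1&1\\
x_i&135&90&102&51&57&63\\
t&23&28&16&27&21&15\\
\text{right side of \eqref{Mlow}}&680&663&672&637.5&636.5&637.5
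\end{array}
$$
The coefficients with $n<n_k$ are listed in the Appendix. The only negative ones are
$$g^4_{3,5,8}(17)=g^4_{3,5,8}(22)=g^4_{3,5,8}(62)=-1.$$
This proves the first assertion. For $n\in\{17,22,62\}$, the same list shows that $g^4_{3,5,8}$ is positive at $n-11$, $n-4$ and $n+4$. The other assertions now follow from
\[G^k_{3,4,5}=(1+q^4)G^k_{3,5,8}\quad\text{and}\quad G^k_{3,5,8,11}=\frac{G^k_{3,5,8}}{1-q^{11}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
Let $k\ge 4$, so that $(3k-2)(2k+3)\ge 110$. By Corollary \ref{cor}, Table \ref{t1} and Proposition \ref{noncop}, we have $G^k_{1,u,v}\succeq 0$ for
\begin{equation}\label{pairs}
(u,v)\in\{(3,6),(3,7),(3,8),(4,6),(4,7),(5,6),(5,7),(5,8)\}.
\end{equation}

Suppose first that $1\in S$, and let $1<\beta<\gamma$ be the three smallest elements of $S$. By Lemma \ref{low}, the pair $(\beta,\gamma)$ appears in \eqref{pairs} or is one of
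$$(2,3),\ (2,4),\ (2,5),\ (2,6),\ (2,7),\ (3,4),\ (3,5),\ (4,5).$$
Up to order, each of these arises from a pair in \eqref{pairs} by passing to divisors. Hence $G_S^k\succeq 0$ by Lemma \ref{dom}.

Suppose next that $1\notin S$. From $g_S^1(3)=R_S(3)-1\ge 0$ we get $3\in S$. From $g_S^1(5)=R_S(5)-R_S(2)-1\ge 0$ we then get $5\in S$. If $S$ contains $2$ or $4$, we conclude by Lemma \ref{dom}, since $G^k_{3,4,5}\succeq 0$. Otherwise all elements of $S'=S\setminus\{3,5\}$ are at least $6$, and \eqref{e35} gives
$$g_S^1(8)=R_{S'}(8)-1,\qquad g_S^1(11)=R_{S'}(11)-1.$$
Thus $8$ and $11$ belong to $S$, and we conclude from $G^k_{3,5,8,11}\succeq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
Clearly (2) implies (1). Assume (1). If $|S|\le 2$, then $G^k_{1,1}\succeq 0$ by Lemma \ref{dom}. This is impossible, because
$$g^k_{1,1}(5k+3)=(5k+4)-(3k+3)-(2k+2)=-1.$$
For $n\in\{2k+1,3k+2\}$, equation \eqref{tail} gives $0\le g_S^k(n)\le R_S(n)-1$. So $\gcd S$ divides the coprime numbers $2k+1$ and $3k+2$. This proves (3).

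Assume (3). Remove two elements $\alpha,\beta$ from $S$, and let $\delta$ be the greatest common divisor of the remaining multiset $S'$. Every sufficiently large multiple of $\delta$ is a sum of elements of $S'$, with repetitions allowed. Take $\gamma=\delta p$ with $p$ a large prime. Then $R_{S'}(\gamma)>0$ and $\gcd(\alpha,\beta,\gamma)=1$. By Lemma \ref{dom} it suffices to treat this triple.

For $n\le 2k$ we have $g^k_{\alpha,\beta,\gamma}(n)=R_{\alpha,\beta,\gamma}(n)\ge 0$. For $n\ge 2k+1$, Lemma \ref{lemM} and \eqref{whole} give
$$\Delta\, g^k_{\alpha,\beta,\gamma}(n)\ge\left(\frac{3k-2}9-2\|\lambda\|-2\|\rho\|\right)(n+\sigma).$$
Since $\|\lambda\|$ and $\|\rho\|$ do not depend on $k$, this proves (2).
\end{proof}

\section{Final remarks}
Theorem \ref{mth1} also holds for multisets that contain $1$. The new pairs $(\beta,\gamma)=(1,\gamma)$, $(2,2)$ and $(3,3)$ arise from \eqref{pairs} by passing to divisors. Since $g^1_{1,4}(3)=g^1_{1,5}(3)=0$, further copies of $4$ or of $5$ do not change the negative coefficients $g^1_{1,4}(7)$ and $g^1_{1,5}(8)$, respectively. So they can be ignored in Lemma \ref{low}. We have not settled the theorem for all multisets. The case that our argument misses is that of multisets containing $\{2,3,3\}$ but neither $1$ nor $5$.

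\medskip

We have reduced admissibility to three series, but we have not listed all admissible sets. Proposition \ref{nofinite} shows that no list of finite sets can generate them all by inclusion. By \eqref{G1}, when $1\in S$ the first of the three conditions compares the partitions with parts in $S\setminus\{1\}$ with the signed count of partitions into distinct parts outside $S$. A structural description of the sets satisfying this inequality would be of interest. So would an analogue of Theorem \ref{mth1} for the other theta series studied in \cite{DSZ,Liu}.

\section*{Appendix}
All values below are obtained directly from \eqref{tail} and \eqref{defG}. Division by $1-q^s$ amounts to taking partial sums along each residue class modulo $s$.

The first list gives $g^k_{3,5,8}(n)$ for $0\le n<n_k$. Each character is one coefficient, the characters are grouped in tens, and \texttt{*} stands for $-1$.

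\medskip

\begin{center}
\begin{tabular}{c|l}
\hline
$k=4$&\texttt{1001011020 1202013*21 03*1202011 0301203103 2222133142}\\
&\texttt{2413234141 25*4306014 0421413214 2341342442 6326256273}\\
&\texttt{3726538246 2743724526 4362352543 6235264372 4627548357}\\ \hline
$k=5$&\texttt{1001011021 1112122031 1302302112 2112112122 2122142151}\\
&\texttt{3405425244 2534525326 3352441542 5234154252 4416436255}\\
&\texttt{2754736638}\\ \hline
$k=6$&\texttt{1001011021 1211222222 2222322312 3132141131 3214123142}\\
&\texttt{2513425336 2453644734 6465474464 6547346374 3824627447}\\
&\texttt{2554736736}\\ \hline
$k=7$&\texttt{1001011021 1212213223 2331432423 4143242331 5224143053}\\
&\texttt{2423424434 4443654636}\\ \hline
$k=8$&\texttt{1001011021 1212223133 2423523434 4344344344 4334353262}\\
&\texttt{3515435244 4526536357}\\ \hline
$k=9$&\texttt{1001011021 1212223232 3424435344 4545446355 4644545454}\\
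&\texttt{5535446354 4635547356}\\ \hline
\end{tabular}
\end{center}

\medskip

The second list gives $f(n)=g^1_{1,3,6,9}(n)$ for $0\le n\le 132$, in the order $i=0,1,2,\ldots$.
{\small
\begin{align*}
f(3i):\quad&1,1,1,1,1,1,2,2,2,2,1,0,-1,-2,-3,-3,-3,-3,-2,-2,-2,-2,-3,\\
&{-4},-5,-6,-7,-7,-7,-6,-5,-3,-1,1,3,5,6,7,7,7,6,5,4,3,2;\\
f(3i+1):\quad&1,1,1,2,3,4,7,9,11,14,16,18,21,24,27,32,36,41,46,51,55,60,63,67,70,\\
&74,77,82,86,92,97,104,110,117,123,130,135,141,146,151,155,161,165,171;\\
f(3i+2):\quad&1,0,0,0,0,0,1,1,1,1,0,-1,-1,-2,-2,-1,-1,0,1,1,1,1,0,\\
&{-1},-2,-3,-4,-4,-4,-3,-2,0,1,3,4,5,5,5,4,3,1,0,-2,-3.
\end{align*}
}

\end{document}
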